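\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Multiple Bernoulli series and nearest points]{Multiple Bernoulli series, nearest points, and the decomposition formula}
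\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without induction, of the Boysal--Vergne decomposition formula for multiple Bernoulli series. It consists in showing that the support of the difference of the two sides has no point nearest to the center of the decomposition. The same method proves the wall crossing formula and the affine versions of both formulae.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $\Lambda$ be a lattice in a real vector space $V$, with dual lattice $\Gamma$, and let $\Phi$ be a finite list of rational vectors of $V$. The \textit{multiple Bernoulli series} of $\Phi$ and $\Lambda$ is the periodic distribution
\[
\B(\Phi,\Lambda)={\sum_{\gamma\in\Gamma}}'\ \frac{e^{2i\pi\la v,\gamma\ra}}{\prod_{\phi\in\Phi}2i\pi\la\phi,\gamma\ra}\,d_\Lambda v,
\]
where the prime indicates that terms with zero denominator are left out, and $d_\Lambda v$ is the Lebesgue measure for which $\Lambda$ has covolume $1$. For $\Lambda=\Z$ and $\Phi=[1]$, its density is the sawtooth function $\frac12-t+[t]$. For lists of coroots, such series occur in Witten's formulae for volumes of moduli spaces of flat connections \cite{wi}. Szenes \cite{sze} computed them by iterated residues.

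\medskip

The sawtooth function is a polynomial corrected by steps, each of which points away from the interval $(0,1)$:
\[
\tfrac12-t+[t]=\bigl(\tfrac12-t\bigr)+\sum_{n\geq1}\mathbf 1_{t>n}-\sum_{n\leq0}\mathbf 1_{t<n}\qquad(t\notin\Z).
\]
The main theorem of Boysal and Vergne \cite[\S9]{bv} extends this identity to every $\Phi$. Call a subspace \textit{admissible} if it is spanned by elements of $\Phi$, and use the same word for its translates by $\Lambda$. Fix a scalar product and a generic point $\beta\in V$. An admissible affine subspace $\fa$ carries a Bernoulli series of its own, which agrees with a polynomial density near the orthogonal projection of $\beta$ on $\fa$. Convolve this polynomial density with the multispline of the remaining vectors of $\Phi$, oriented away from $\beta$, and call the result $\A(\fa,\beta)$.

\begin{theorem}[Boysal--Vergne]\label{T:intro}
For any list $\Phi$, spanning $V$ or not, and any generic $\beta$,
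\[
\B(\Phi,\Lambda)=\sum_{\fa}\A(\fa,\beta).
\]
The sum runs over all admissible affine subspaces and is locally finite.
\end{theorem}

The proof in \cite{bv} is an induction on $\Phi$. It uses a recurrence relation that expresses $\partial_\phi\B(\Phi,\Lambda)$ through the series of a shorter list in $V$ and of its image in $V/\R\phi$, together with matching relations for the summands. The polynomial behavior needed to define the summands is obtained there by another induction, on a larger class of series, with partial fractions and changes of lattice. A third induction gives the wall crossing formula \cite[Theorem~1.1]{bv}.

\medskip

In this paper these steps are replaced by two observations.

$\bullet$ Let $\fs$ be an admissible linear subspace, and let $Q$ be the product of the derivatives $\partial_\phi$ for $\phi\notin\fs$. Then $Q^2\B(\Phi,\Lambda)$ is $Q$ applied to the sum of the Bernoulli series carried by the translates of $\fs$ (Proposition~\ref{P:key}). On Fourier coefficients, this is the identity $c^2/c=c$.

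$\bullet$ If $x$ is a point of the support of a distribution nearest to $\beta$, then $x$ remains in the support after differentiation in any direction not orthogonal to $x-\beta$ (Lemma~\ref{L:support}).

To prove Theorem~\ref{T:intro}, we suppose that the difference of the two sides is nonzero, and take a point $x$ of its support nearest to $\beta$. The vectors of $\Phi$ orthogonal to $x-\beta$ span an admissible subspace $\fs$. Near $x$, the operator $Q^2$ kills every summand except possibly the one with $\fa=x+\fs$, and what remains is $Q^2\B(\Phi,\Lambda)$ by the first observation. This contradicts the second.

\medskip

Theorem~\ref{T:intro} is modeled on Paradan's decomposition \cite{par}, which was given a combinatorial proof by Szenes and Vergne \cite{sv}. Loizides and Meinrenken \cite{lm} established a discrete counterpart for Verlinde sums. For the series coming from moduli spaces, the formula is also an instance of Loizides' norm-square localization \cite{lo}.

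Apart from \cite{bv}, the work closest to ours is that of De Concini, Procesi and Vergne \cite{dpv}. They decompose partition functions and splines by filtering a space of functions $f$ such that $Qf$ (or its finite difference analogue) is supported on $\fs$ for every $\fs$. We owe to them the use of the operators $Q$, and Lemma~\ref{L:blocks} adapts their basic computation. For a Bernoulli series, $Q\B(\Phi,\Lambda)$ need not be supported even on $\fs+\Lambda$, as the sawtooth function shows; this is why we square $Q$. Lemma~\ref{L:poly} is a standard argument from the theory of Dahmen--Micchelli spaces \cite{dm}. Lemma~\ref{L:support} is an elementary case of Holmgren's uniqueness theorem, and touching a support with a sphere is a classical way to apply that theorem \cite[\S8.6]{ho}. To our knowledge, the combination of the two observations above is new. None of the cited results is assumed: we use only basic distribution theory and the Nullstellensatz.

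\medskip

Sections~\ref{S:def} to~\ref{S:spline} contain the definitions and the lemmas. In Section~\ref{S:wall} we prove the wall crossing formula, and in Section~\ref{S:decomp} we prove Theorem~\ref{T:intro}. These two sections are independent of each other. In Section~\ref{S:affine} we extend both formulae to affine arrangements.

\section*{List of Notations}
\[\begin{array}{ll}
V,\ U &\mbox{a real vector space of dimension $r$, and its dual.}\\
\Lambda,\ \Gamma &\mbox{dual lattices in $V$ and $U$.}\\
\Phi\cap S,\ \Phi\setminus S &\mbox{the sublists of elements of $\Phi$ in $S$, and outside $S$.}\\
\partial_\Psi &\mbox{the operator $\prod_{\phi\in\Psi}\partial_\phi$, equal to $1$ if $\Psi$ is empty.}\\
\fs,\ \ft;\ \fa &\mbox{admissible linear subspaces; an admissible affine subspace.}\\
\B_\fa &\mbox{the Bernoulli series carried by $\fa$.}\\
\Ber(\fa,\tau) &\mbox{the polynomial density on $\fa$ equal to $\B_\fa$ on the tope $\tau$.}\\
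T(\Psi,u) &\mbox{the multispline of $\Psi$, polarized by $u$.}\\
\beta_\fa &\mbox{the orthogonal projection of $\beta$ on $\fa$.}
\end{array}\]

\section{Multiple Bernoulli series and admissible subspaces}\label{S:def}

Throughout, $\Phi$ is a finite list of vectors of $\Lambda\otimes\Q\subset V$. Repetitions and the zero vector are allowed, and $\Phi$ need not span $V$. For a sublist $\Psi$, put
\[
c_\Psi(\gamma)=\prod_{\phi\in\Psi}2i\pi\la\phi,\gamma\ra .
\]
For $c\in\C$, let $c^\dagger=1/c$ if $c\neq0$, and let $0^\dagger=0$. Then
\begin{equation}\label{E:def}
\B(\Phi,\Lambda)=\sum_{\gamma\in\Gamma}c_\Phi(\gamma)^\dagger\,e^{2i\pi\la v,\gamma\ra}\,d_\Lambda v .
\end{equation}
The coefficients are bounded, since each $\la\phi,\Gamma\ra$ is a discrete subgroup of $\R$. Hence the series converges as a distribution.

\begin{definition}
A linear subspace $\fs$ of $V$ is \textit{admissible} if it is spanned by a sublist of $\Phi$, possibly empty. For $\lambda\in\Lambda$, we call $\fa=\lambda+\fs$ an \textit{admissible affine subspace} of \textit{direction} $\fs$, and write $\fa\parallel\fs$. A \textit{tope} of $\fa$ is a connected component of what remains of $\fa$ when all admissible affine subspaces strictly contained in $\fa$ are removed.
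\end{definition}

There are finitely many admissible $\fs$, and they are rational. Thus $\Lambda\cap\fs$ is a lattice in $\fs$, and a bounded set meets only finitely many admissible affine subspaces. The topes of $\lambda+\fs$ are the translates by $\lambda$ of the topes of $\fs$ for the system $(\Phi\cap\fs,\Lambda\cap\fs)$. When $\Phi$ spans $V$, the admissible affine hyperplanes are called \textit{walls}, and the topes of $V$ are the components of the complement of the walls.

\begin{definition}
For $\fa=\lambda+\fs$ admissible, $\B_\fa$ is the distribution $\B(\Phi\cap\fs,\Lambda\cap\fs)$ on $\fs$, moved to $\fa$ by the translation $v\mapsto v+\lambda$.
\end{definition}

By periodicity, $\B_\fa$ does not depend on the choice of $\lambda\in\Lambda\cap\fa$. We regard a distribution on $\fa$ also as a distribution on $V$, by restricting test functions to $\fa$. This is compatible with derivatives in directions parallel to $\fa$.

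\section{A differential relation}\label{S:key}

The following identity is the only place where we use the Fourier coefficients in (\ref{E:def}).

\begin{proposition}\label{P:key}
For every admissible subspace $\fs$,
\[
\partial_{\Phi\setminus\fs}^2\,\B(\Phi,\Lambda)=\partial_{\Phi\setminus\fs}\sum_{\fa\parallel\fs}\B_\fa .
\]
\end{proposition}

\begin{proof}
We compare Fourier coefficients on $V/\Lambda$. The periodic distribution $\sum_{\fa\parallel\fs}\B_\fa$ is the direct image of $\B(\Phi\cap\fs,\Lambda\cap\fs)$ under the inclusion of tori $\fs/(\Lambda\cap\fs)\to V/\Lambda$. Its coefficient at $\gamma$ is therefore the coefficient of $\B(\Phi\cap\fs,\Lambda\cap\fs)$ at $\gamma|_\fs$, namely $c_{\Phi\cap\fs}(\gamma)^\dagger$.

Put $c=c_{\Phi\setminus\fs}(\gamma)$. The coefficient of the left side is $c^2c^\dagger\,c_{\Phi\cap\fs}(\gamma)^\dagger$, and that of the right side is $c\,c_{\Phi\cap\fs}(\gamma)^\dagger$. They agree because $c^2c^\dagger=c$ for every $c\in\C$, including $c=0$.
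\end{proof}

\begin{example}
For $\Lambda=\Z$, $\Phi=[1]$ and $\fs=\{0\}$, the derivative of $\B(\Phi,\Lambda)$ is $\sum_n\delta_n-dt$. The second derivative removes the term $dt$.
\end{example}

\section{Piecewise polynomial behavior}\label{S:poly}

\begin{lemma}\label{L:poly}
Suppose that $\Phi$ spans $V$. Let $F$ be a distribution on a nonempty connected open set $\Omega\subset V$ such that
\[
\partial^2_{\Phi\setminus\fs}F=0\quad\text{for every admissible }\fs\neq V.
\]
Then $F$ is the restriction of a unique polynomial density, and this density satisfies the same equations on all of $V$.
\end{lemma}

\begin{proof}
The symbol of $\partial^2_{\Phi\setminus\fs}$ is the polynomial $p_\fs(\xi)=\prod_{\phi\in\Phi\setminus\fs}\la\phi,\xi\ra^2$ on $U_\C$. Given $\xi\neq0$, let $\fs$ be the span of the elements of $\Phi$ that vanish at $\xi$. Then $\fs\neq V$ and $p_\fs(\xi)\neq0$. So the $p_\fs$ with $\fs\neq V$ have no common zero other than $0$. By the Nullstellensatz, the ideal they generate contains all monomials of large degree. Hence all derivatives of $F$ of large order vanish, and $F$ is polynomial. The remaining assertions hold because a polynomial that vanishes on $\Omega$ is zero.
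\end{proof}

\begin{proposition}\label{P:poly}
Let $\fa$ be an admissible affine subspace of direction $\ft$, and let $\tau$ be a tope of $\fa$. There is a unique polynomial density $\Ber(\fa,\tau)$ on $\fa$ that agrees with $\B_\fa$ on $\tau$. Moreover,
\begin{equation}\label{E:kill}
\partial^2_{\Phi\setminus\fs}\Ber(\fa,\tau)=0\quad\text{for every admissible $\fs$ with }\ft\not\subset\fs.
\end{equation}
\end{proposition}

\begin{proof}
After a translation, $\fa=\ft$. Apply Proposition~\ref{P:key} to the system $(\Phi\cap\ft,\Lambda\cap\ft)$ and an admissible $\fs'\subsetneq\ft$. The right side vanishes on $\tau$, since $\tau$ meets no translate of $\fs'$ by $\Lambda\cap\ft$. Lemma~\ref{L:poly}, applied in $\ft$, now gives $\Ber(\fa,\tau)$ and shows that it is killed by $\partial^2_{(\Phi\cap\ft)\setminus\fs'}$ for every such $\fs'$.

If $\ft\not\subset\fs$, take for $\fs'$ the span of $\Phi\cap\ft\cap\fs$. Then $\fs'\subsetneq\ft$, and $(\Phi\cap\ft)\setminus\fs'$ is a sublist of $\Phi\setminus\fs$. This gives (\ref{E:kill}).
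\end{proof}

\section{Multisplines and supports}\label{S:spline}

For $\phi\neq0$, let $H(\phi)$ be the distribution $f\mapsto\int_0^\infty f(t\phi)\,dt$. Integration along the ray gives
\begin{equation}\label{E:H}
\partial_\phi H(\phi)=\partial_\phi\bigl(-H(-\phi)\bigr)=\delta_0 .
\end{equation}
A vector $u\in U$ is \textit{polarizing} for a list $\Psi$ if it vanishes on no element of $\Psi$. The \textit{multispline} $T(\Psi,u)$ is then the convolution product with one factor for each $\phi\in\Psi$: this factor is $H(\phi)$ if $\la\phi,u\ra>0$, and $-H(-\phi)$ if $\la\phi,u\ra<0$. The empty product is $\delta_0$. The support of $T(\Psi,u)$ lies in the cone generated by the reoriented vectors $\pm\phi$, and on this cone $u$ is a nonnegative proper function.

\begin{definition}
Let $\fa$ be admissible of direction $\ft$, let $\tau$ be a tope of $\fa$, and let $u\in U$ be zero on $\ft$ and polarizing for $\Phi\setminus\ft$. Set
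\[
\A(\fa,\tau,u)=\Ber(\fa,\tau)*T(\Phi\setminus\ft,u).
\]
\end{definition}

Since $u$ is constant on $\fa$ and proper on the cone, addition is a proper map on the product of the supports. So the convolution exists, and a derivative may be applied to either factor. We also see that
\begin{equation}\label{E:half}
\la v-y,u\ra\geq0\quad\text{for all }v\in\supp\A(\fa,\tau,u),\ y\in\fa .
\end{equation}

\begin{lemma}\label{L:blocks}
With this notation, let $\fs$ be an admissible subspace.

(a) If $\ft\not\subset\fs$, then $\partial^2_{\Phi\setminus\fs}\A(\fa,\tau,u)=0$.

(b) If $\ft\subset\fs$, then $\partial_{\Phi\setminus\fs}\A(\fa,\tau,u)$ is supported on $\fa+\fs$. It equals $\Ber(\fa,\tau)$ when $\ft=\fs$.
\end{lemma}

\begin{proof}
For (a), differentiate the first factor and use (\ref{E:kill}). For (b), differentiate the second factor. By (\ref{E:H}), the result is $\Ber(\fa,\tau)*T((\Phi\cap\fs)\setminus\ft,u)$.
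\end{proof}

The next lemma holds for arbitrary distributions.

\begin{lemma}\label{L:support}
Let $D$ be a distribution and $f$ a smooth real function on an open subset of $V$. Suppose that the restriction of $f$ to $\supp D$ attains its minimum at $x$. If $\Psi$ is a list of vectors with $\partial_\phi f(x)\neq0$ for all $\phi\in\Psi$, then $x\in\supp\partial_\Psi D$.
\end{lemma}

\begin{proof}
Let $\phi\in\Psi$. If $\partial_\phi D$ vanished near $x$, then $D$ would be invariant near $x$ under small translations along $\phi$. Its support would then contain $x+t\phi$ for all small real $t$, and $f$ is less than $f(x)$ at some of these points. Hence $x\in\supp\partial_\phi D$. As $\supp\partial_\phi D\subset\supp D$, the hypothesis holds again for $\partial_\phi D$, and we may repeat the argument with each element of $\Psi$.
\end{proof}

\section{Wall crossing}\label{S:wall}

In this section $\Phi$ spans $V$, so that $\B_V=\B(\Phi,\Lambda)$. Two topes of $V$ are \textit{adjacent} if their closures have a common facet. By periodicity, we may suppose that the wall containing this facet passes through the origin.

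\begin{theorem}[Boysal--Vergne]\label{T:wall}
Let $\tau_1,\tau_2$ be topes of $V$, adjacent along the wall $W=\{E=0\}$, with $E>0$ on $\tau_1$. Let $\tau_{12}$ be the tope of $W$ whose closure contains their common facet. Then
\begin{multline*}
\Ber(V,\tau_1)-\Ber(V,\tau_2)\\
=\Ber(W,\tau_{12})*T(\Phi\setminus W,E)-\Ber(W,\tau_{12})*T(\Phi\setminus W,-E).
\end{multline*}
\end{theorem}

\begin{proof}
Write $P_i=\Ber(V,\tau_i)$, $\A^\pm=\A(W,\tau_{12},\pm E)$ and $Q=\partial_{\Phi\setminus W}$. Choose a point $w$ of the common facet and an open ball $\Omega$ around $w$ that meets no wall other than $W$. Then $\Omega\setminus W\subset\tau_1\cup\tau_2$. Also $\Omega\cap W\subset\tau_{12}$, because every admissible affine subspace strictly contained in $W$ lies in some other wall.

On $\Omega$, the distribution $D=\B(\Phi,\Lambda)-P_2-\A^+$ is supported in $\{E\geq0\}$. By Proposition~\ref{P:key}, equation (\ref{E:kill}) and Lemma~\ref{L:blocks}(b),
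\[
Q^2D=Q\B_W-0-Q\Ber(W,\tau_{12})=0\quad\text{on }\Omega.
\]
Lemma~\ref{L:support}, with $f=E$, shows that $w\notin\supp D$. Thus $\B(\Phi,\Lambda)=P_2+\A^+$ near $w$. Exchanging the two sides of the wall, we get $\B(\Phi,\Lambda)=P_1+\A^-$ near $w$. Therefore $P_1-P_2=\A^+-\A^-$ near $w$.

Finally, $\partial^2_{\Phi\setminus\fs}(\A^+-\A^-)=0$ for every admissible $\fs\neq V$, by Lemma~\ref{L:blocks}(a) if $\fs\neq W$, and by Lemma~\ref{L:blocks}(b) if $\fs=W$. So $\A^+-\A^-$ is a polynomial density by Lemma~\ref{L:poly}, and the equality holds on all of $V$.
\end{proof}

\section{A decomposition formula}\label{S:decomp}

We return to an arbitrary list $\Phi$. Fix a scalar product on $V$ and use it to identify $U$ with $V$. For $\beta\in V$, let $\beta_\fa$ be the orthogonal projection of $\beta$ on $\fa$. As in \cite{bv}, we call $\beta$ \textit{generic} if, for every admissible affine subspace $\fa$, of direction $\ft$,

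$\bullet$ $\beta_\fa$ belongs to a tope $\tau(\beta_\fa)$ of $\fa$;

$\bullet$ $\beta_\fa-\beta$ is polarizing for $\Phi\setminus\ft$.

\noindent These conditions exclude only countably many hyperplanes. For generic $\beta$, set
\[
\A(\fa,\beta)=\A\bigl(\fa,\tau(\beta_\fa),\beta_\fa-\beta\bigr).
\]
This is the distribution denoted by $\A(\Phi,\Lambda,\fa,\beta)$ in \cite{bv}. By (\ref{E:half}),
\begin{equation}\label{E:away}
\la v-\beta_\fa,\beta_\fa-\beta\ra\geq0\quad\text{for all }v\in\supp\A(\fa,\beta).
\end{equation}
In particular $\|v-\beta\|\geq\|\beta_\fa-\beta\|$ on this support. So a ball centered at $\beta$ meets the support only if it meets $\fa$, and the family of supports is locally finite.

\begin{theorem}[Boysal--Vergne]\label{T:decomp}
If $\beta$ is generic, then
\[
\B(\Phi,\Lambda)=\sum_\fa\A(\fa,\beta),
\]
where $\fa$ runs over all admissible affine subspaces.
\end{theorem}

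\begin{proof}
Let $D=\B(\Phi,\Lambda)-\sum_\fa\A(\fa,\beta)$, and suppose that $D\neq0$. Choose a point $x$ of the closed set $\supp D$ nearest to $\beta$. Let $\fs$ be the span of the elements of $\Phi$ orthogonal to $x-\beta$, and put $Q=\partial_{\Phi\setminus\fs}$. No element of $\Phi\setminus\fs$ is orthogonal to $x-\beta$. Hence Lemma~\ref{L:support}, with $f(v)=\|v-\beta\|^2$ and $\Psi$ consisting of two copies of $\Phi\setminus\fs$, gives $x\in\supp Q^2D$.

On the other hand, by Proposition~\ref{P:key},
\begin{equation}\label{E:twosums}
Q^2D=\sum_{\fa\parallel\fs}Q\B_\fa-\sum_\fa Q^2\A(\fa,\beta).
\end{equation}
We claim that, in either sum, a term can have $x$ in its support only if $\fa=x+\fs$. For the first sum this is clear. For the second, let $\fa$ have direction $\ft$, and suppose that $x\in\supp Q^2\A(\fa,\beta)$. By Lemma~\ref{L:blocks}, $\ft\subset\fs$ and $x\in\fa+\fs$. Thus $x-\beta_\fa$ lies in $\fs$, and so is orthogonal to $x-\beta$. Since $x\in\supp\A(\fa,\beta)$, inequality (\ref{E:away}) gives
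\[
0\leq\la x-\beta_\fa,\beta_\fa-\beta\ra=\la x-\beta_\fa,\beta_\fa-x\ra=-\|x-\beta_\fa\|^2 .
\]
Hence $x=\beta_\fa$. Now $x-\beta$ is polarizing for $\Phi\setminus\ft$, so every element of $\Phi$ orthogonal to $x-\beta$ lies in $\ft$. Thus $\fs=\ft$ and $\fa=x+\fs$, as claimed.

Both sums in (\ref{E:twosums}) are locally finite. So if $x+\fs$ is not admissible, then $Q^2D=0$ near $x$. If $\fa=x+\fs$ is admissible, then $\beta_\fa=x$, and Lemma~\ref{L:blocks}(b) shows that, near $x$,
\[
Q^2D=Q\bigl(\B_\fa-\Ber(\fa,\tau(x))\bigr)=0 .
\]
In both cases $x\notin\supp Q^2D$, a contradiction.
\end{proof}

\begin{example}
If $\Phi$ is empty, the admissible affine subspaces are the points of $\Lambda$, and the theorem is the Poisson formula. If $\Lambda=\Z$, $\Phi=[1]$ and $0<\beta<1$, then $\fa=\R$ contributes $(\frac12-t)\,dt$. The point $\fa=\{n\}$ contributes $\mathbf 1_{t>n}\,dt$ for $n\geq1$, and $-\mathbf 1_{t<n}\,dt$ for $n\leq0$. This is the identity of the introduction.
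\end{example}

\begin{remark}
Suppose that $\Phi$ spans $V$, and let $\fa$ have direction $\ft$. Then $\A(\fa,\beta)$ is the direct image of a density on $\fa\times\R_{\geq0}^{\Phi\setminus\ft}$ under an affine map of full rank, so it is locally integrable. By the theorem, so is $\B(\Phi,\Lambda)$; thus it has no singular part on the walls. If $\fa\neq V$, the image of this affine map is a polyhedron with facets in walls, which does not contain $\beta$ by (\ref{E:half}). Hence $\A(\fa,\beta)$ vanishes on the whole tope containing $\beta$.
\end{remark}

\section{The affine case}\label{S:affine}

Now attach a complex number $z_\phi$ to each entry $\phi$ of the list. Equal vectors may carry different numbers, and sublists keep their numbers. The \textit{affine} multiple Bernoulli series of \cite[\S8]{bv} is given by (\ref{E:def}) with
\[
c_\Psi(\gamma)=\prod_{\phi\in\Psi}2i\pi\bigl(\la\phi,\gamma\ra+z_\phi\bigr).
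\]
Its coefficients are again bounded. Admissible subspaces, topes and generic points are unchanged, and $\B_\fa$ is formed from the affine series of $\Phi\cap\fs$. In the definition of $T(\Psi,u)$, the factors $H(\phi)$ and $-H(-\phi)$ become $H(\phi,z_\phi)$ and $-H(-\phi,-z_\phi)$, where
\[
\la H(\phi,z),f\ra=\int_0^\infty f(t\phi)\,e^{-2i\pi tz}\,dt .
\]
An \textit{exponential polynomial} is a finite sum of functions $p(v)e^{\la v,\xi\ra}$, with $p$ a polynomial and $\xi\in U_\C$.

\begin{theorem}\label{T:affine}
In the affine case, $\B_\fa$ agrees on each tope $\tau$ of $\fa$ with a unique exponential polynomial density $\Ber(\fa,\tau)$. With these densities and the multisplines just defined, Theorems~\ref{T:wall} and~\ref{T:decomp} hold as stated.
\end{theorem}

\begin{proof}
In Sections~\ref{S:key} to~\ref{S:decomp}, replace ``polynomial'' by ``exponential polynomial'', and let $\nabla_\phi=\partial_\phi+2i\pi z_\phi$ act on distributions in place of $\partial_\phi$. The operators $\nabla_\phi$ commute with each other, with translations and with convolutions, and they do not enlarge supports. An exponential polynomial is analytic, so it is determined by its values on a nonempty open set. Beyond these facts, the proofs use only the following four statements, which we now check.

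\textit{Proposition~\ref{P:key}.} The operator $\nabla_\Psi=\prod_{\phi\in\Psi}\nabla_\phi$ multiplies the Fourier coefficient at $\gamma$ by $c_\Psi(\gamma)$. So the proof is unchanged.

\textit{Lemma~\ref{L:poly}.} The symbols are now $p_\fs(\xi)=\prod_{\phi\in\Phi\setminus\fs}(\la\phi,\xi\ra+2i\pi z_\phi)^2$. If $\xi$ is a common zero of the $p_\fs$ with $\fs\neq V$, then the entries $\phi$ with $\la\phi,\xi\ra+2i\pi z_\phi=0$ must span $V$. So there are finitely many common zeros. By the Nullstellensatz, for each coordinate $\xi_j$ the ideal contains a nonzero polynomial $q_j(\xi_j)$ in that coordinate alone. Thus $q_j(\partial/\partial v_j)F=0$ for $j=1,\dots,r$. Solving these ordinary differential equations one variable at a time shows that $F$ is an exponential polynomial on every coordinate box in $\Omega$. Since $\Omega$ is connected, it is the same one on all boxes.

\textit{Equation (\ref{E:H}).} On the line $\R\phi$, the two factors have densities $e^{-2i\pi tz_\phi}\mathbf 1_{t>0}$ and $-e^{-2i\pi tz_\phi}\mathbf 1_{t<0}$. The operator $d/dt+2i\pi z_\phi$ sends both to $\delta_0$.

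\textit{Lemma~\ref{L:support}.} The hypothesis is still $\partial_\phi f(x)\neq0$, so $\phi\neq0$. Choose a complex linear form $\ell$ with $\ell(\phi)=2i\pi z_\phi$. Then $\partial_\phi(e^\ell D)=e^\ell\,\nabla_\phi D$, and multiplication by $e^\ell$ preserves supports. The lemma applied to $e^\ell D$ gives $x\in\supp\nabla_\phi D$, and we repeat as before.
\end{proof}

\end{document}
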